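\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\DC}{\textup{\textbf{DC}}}

\title{Local channels between quantum Gibbs states:\\ continuation within a phase and an obstruction to cooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent\textbf{Abstract.}
We ask whether quasi-adiabatic continuation has a counterpart at positive temperature. Consider a path of finite-range, possibly noncommuting Hamiltonians on $N$ sites, and suppose that two-point correlations decay exponentially in the Gibbs states on the path. We construct a Lindbladian with terms of bounded strength and radius $O(\log N)$ which carries the first Gibbs state to the last in unit time. Nothing is assumed about Hamiltonians off the path. We then show that, unlike for gapped ground states, the growth with $N$ cannot be traded for decaying tails. Lowering the temperature of the four-dimensional toric code by a fixed large factor, inside its ordered phase, requires a channel of range of order $\log N$, and this order is attained. Under size-independent quasi-local evolutions the ordered phase therefore splits into infinitely many classes, and equivalence is destroyed by arbitrarily weak perturbations.}

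\tableofcontents

\section{Introduction}

This article is about the sense in which two thermal states belong to the same phase. At zero temperature there is a satisfactory answer. If two local Hamiltonians are joined by a path along which the gap stays open, their ground spaces are related by a unit-time evolution whose generator has rapidly decaying tails, uniformly in the volume. This is quasi-adiabatic continuation \cite{HW}, or automorphic equivalence \cite{BMNS}. For mixed states, unitaries must be replaced by channels, and one asks for a local channel in each direction \cite{CP,RGK,SH}. The problem is to derive such channels from the equilibrium properties of a path of Gibbs states, and to determine how local they can be.

The closest result is due to Ma, Khemani and Sang \cite{MKS}. They connect two Gibbs states by a circuit of polylogarithmic range, under a clustering condition which must also hold when the couplings are slightly changed in a position-dependent way. Such a condition is needed in their construction because the Hamiltonian is updated region by region, so that the intermediate states leave the path. The earlier preparation scheme of \cite{BK} similarly requires clustering for the Hamiltonian restricted to subregions. Commuting Hamiltonians are studied in \cite{YK}, and high temperatures in \cite{KYL}. One can also transport a purification of the Gibbs state by a quasi-local unitary, as in \cite{TFI}, but that unitary acts on the purifying copy too. The need for two-way channels along a thermodynamically regular path is pointed out in \cite{Wa}. Finally, cluster expansions for perturbed quantum codes have been developed in \cite{DLV,Stable}. De Roeck, Lucas and Vandenbosch \cite{DLV} conjecture that the Gibbs states of the perturbed and unperturbed codes can be converted into each other by local channels.

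Two questions remain. Does decay of correlations on the path itself suffice? And can the channel be made quasi-local uniformly in the volume, as it can at zero temperature? We answer the first positively and the second negatively.

Let us describe the first answer for a classical system. Write $v_x$ for the derivative of the local energy at $x$, centred to have mean zero. The derivative of the Gibbs measure $\rho$ along the path is $-\sum_xv_x\rho$. Let a clock at $x$ ring at rate $g+v_x$, where the constant $g$ makes the rate nonnegative. When it rings, erase a large ball around $x$ and resample it in equilibrium. This removes the weight $(g+v_x)\rho$. If $v_x$ is nearly uncorrelated with the exterior of the ball, it puts back nearly $g\rho$. The net effect is $-v_x\rho$, as required. All clocks run together, so the state stays on the path. We show that this works for noncommuting Hamiltonians (Theorem \ref{thm:cont}). The rate is supplied by quantum belief propagation \cite{Ha1}, and the resampling by the Markov property of Gibbs states \cite{CR,NK}. Erasure followed by recovery is also the basic operation in \cite{BK,MKS}. Here it is triggered at a state-dependent rate, and it always restores a state of the path.

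The second answer comes from rare defects. In its ordered phase, the four-dimensional toric code on a torus of side $L$ contains loop excitations of size about $\beta^{-1}\log L$. A much colder state contains no such loops, and one expects that a channel of shorter range cannot remove them. We prove this for arbitrary channels, including those with power-law tails (Theorem \ref{thm:nogo}). The trace distance to the colder state then stays above a constant. It follows that the conjecture of \cite{DLV} is false if locality is required to be uniform in $L$, already for the perturbation which rescales the Hamiltonian (Corollary \ref{cor:classes}). Families of states that are inequivalent under finite-depth channels were found by linear interpolation in \cite{Lin}. Our states are Gibbs states of one Hamiltonian in one thermodynamic phase, and tails are allowed.

We state the limits of these results at once. The generator that we build depends on marginals of the Gibbs states, and we do not claim that it can be implemented efficiently. We do not verify our clustering assumption for general perturbations of the toric code. The version of the conjecture of \cite{DLV} with polylogarithmic range is thus reduced to that assumption, and is not proved here.

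Section \ref{sec:def} contains the definitions and three basic bounds. Section \ref{sec:path} constructs the continuation. Section \ref{sec:tc} treats the toric code and proves the obstruction. The basic bounds are proved in Section \ref{sec:proofs}, and the contour estimates in Appendix \ref{app}.

\section{Definitions for finite systems and basic bounds}\label{sec:def}

\subsection{Setup: Hamiltonians and Gibbs states}

Let $\Lambda$ be a finite subset of $\mathbb Z^D$ or a discrete $D$-dimensional torus, with the sup-distance $d$ and closed balls $B_r(x)$. Each site carries a Hilbert space of dimension at most $q$. We write $\cA_X$ for the operators supported in $X$, and $\EE_Y$ for the normalized partial trace over $Y$, which is a contraction onto $\cA_{Y^c}$. We set
\[
\partial_Y(O)=\min_{O'\in\cA_{Y^c}}\|O-O'\|,\qquad\text{so that}\qquad\|O-\EE_YO\|\le2\,\partial_Y(O).
\]

\begin{definition}
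A \emph{path} is a family $H_s=\sum_{x\in\Lambda}h_x(s)$, $s\in[0,1]$, where $h_x(s)\in\cA_{B_1(x)}$ is self-adjoint and $C^1$ in $s$, and both $h_x(s)$ and $v_x(s)=h_x'(s)$ have norm at most $J$. Its Gibbs states are $\rho_s=\e^{-H_s}/\tr\e^{-H_s}$, with expectations $\langle\,\cdot\,\rangle_s$.
\end{definition}

The inverse temperature is included in $H_s$. Any finite range can be reduced to this case by grouping sites. Unless stated otherwise, $C,c>0$ depend only on $D,q,J$, and may change from line to line.

We use the belief propagation formula \cite{Ha1,AAKS}. Let
\[
\Theta_s(O)=\int_{\mathbb R}f(t)\,\e^{\i tH_s}O\e^{-\i tH_s}\,dt,\qquad f(t)=\frac2\pi\log\coth\frac{\pi|t|}2 .
\]
The function $f$ is an even probability density with exponential tails, and its Fourier transform is $\tanh(\omega/2)/(\omega/2)$. Comparing matrix elements in an eigenbasis of $H_s$ with those of Duhamel's formula gives
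\begin{equation}\label{eq:qbp}
\frac{d\rho_s}{ds}=\sum_x\delta_{x,s},\qquad\delta_{x,s}=-\tfrac12\{K_{x,s},\rho_s\},\qquad K_{x,s}=\Theta_s(v_x)-\langle v_x\rangle_s .
\end{equation}
Note that $K_{x,s}$ is self-adjoint and $\|K_{x,s}\|\le2J$.

\subsection{Setup: local channels}

We write $\Phi^*$ for the Heisenberg picture of a channel $\Phi$. For disjoint $X,Y$, let
\[
\Sigma(X,Y)=\sum_{x\in X}\sum_{y\in Y}d(x,y)^{-D-3}.
\]

\begin{definition}\label{def:range}
A channel $\Phi$ has \emph{range at most} $\ell>0$ if, whenever $d(X,Y)\ge\ell$, all contractions $O\in\cA_X$ and $O'\in\cA_Y$ satisfy
\begin{align}
\|[\Phi^*(O),O']\|&\le\Sigma(X,Y),\label{eq:L1}\\
\|\Phi^*(OO')-\Phi^*(O)\Phi^*(O')\|&\le\Sigma(X,Y).\label{eq:L2}
\end{align}
\end{definition}

The first condition limits signalling, and the second limits the creation of correlations. For a circuit of local channels, both left-hand sides vanish beyond twice the light cone. The definition is lax on purpose, since our lower bound will apply to every channel satisfying it.

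A \emph{profile} is a nonincreasing function $F>0$ with $F(0)=1$ and
\[
\sum_zF(d(x,z))F(d(z,y))\le C_F\,F(d(x,y)).
\]
We put $F(X,Y)=\sum_{x\in X,\,y\in Y}F(d(x,y))$. We use the profiles
\[
F_{\rm pow}(u)=(1+u)^{-D-4},\qquad F_r(u)=(1+u/r)^{-D-1}\e^{-u/r}\quad(r\ge1),
\]
whose constants $C_F$ are at most $C$ and $Cr^D$ respectively.

\begin{definition}
An \emph{evolution} with profile $F$, strength $\gamma$ and duration $T$ is a channel of the following form. Attach to each site a finite ancilla in a fixed state. Run for time $T$ a piecewise continuous Lindbladian $\sum_Z\cL_Z(t)$, where $\cL_Z(t)$ is a Lindbladian on the sites of $Z$ and
\[
\sum_{Z\ni x,y}\|\cL_Z(t)^*\|\le\gamma F(d(x,y))\qquad\text{for all }x,y,t.
\]
Then discard the ancillas. The norm is that of a map on the full algebra.

For two sequences of states $\rho_L,\rho_L'$ on growing lattices, we write $\rho\to\rho'$ if there are evolutions $\Phi_L$ with profile $F_{\rm pow}$, and with $\gamma$ and $T$ bounded in $L$, such that $\|\Phi_L(\rho_L)-\rho'_L\|_1\to0$.
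\end{definition}

The relation $\to$ is transitive, because evolutions can be concatenated. It includes circuits of bounded depth with bounded gates, and the flows of \cite{BMNS}.

\subsection{Bounds for finite systems}

The following three propositions are proved in Section \ref{sec:proofs}. The first is a Lieb--Robinson bound of a standard kind \cite{NVZ}.

\begin{proposition}\label{prop:LR}
Let $\Phi$ be an evolution, and let $O\in\cA_X$, $O'\in\cA_Y$ be contractions. Then
\[
\partial_Y(\Phi^*O)\le\e^{\gamma C_FT}F(X,Y),\qquad\|\Phi^*(OO')-\Phi^*(O)\Phi^*(O')\|\le4C_F\,\e^{2\gamma C_FT}F(X,Y).
\]
In particular, the range of $\Phi$ is at most $C\e^{C\gamma T}$ for the profile $F_{\rm pow}$, and at most $Cr(r+\gamma Tr^D)$ for the profile $F_r$.
\end{proposition}

\begin{proposition}\label{prop:theta}
Let $m\ge1$ and let $O$ be a contraction.
\begin{enumerate}
\item[(i)] If $O\in\cA_{B_1(x)}$, then $\|\Theta_s(O)-\EE_{B_m(x)^c}\Theta_s(O)\|\le C\e^{-cm}$.
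\item[(ii)] If $O\in\cA_{B_m(x)^c}$, then $\|\Theta_s(O)-\EE_{B_{m/2}(x)}\Theta_s(O)\|\le C\e^{-cm}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:rec}
Let $r\ge4$ and $A=B_{r/2}(x)$. There is a channel $\cR_{x,s}$ from $B_r(x)\setminus A$ to $B_r(x)$, continuous in $s$, such that
\[
\|\cR_{x,s}(\tr_A\rho_s)-\rho_s\|_1\le C\e^{-cr}.
\]
\end{proposition}

\section{Paths of Gibbs states: continuation}\label{sec:path}

\subsection{Setup: decay of correlations}

We make a single assumption. It involves a nonincreasing function $\kappa$.

\begin{quote}
\textbf{Assumption} \DC$(\kappa)$: for all $s\in[0,1]$, $x\in\Lambda$, $r\ge0$ and $O\in\cA_{B_r(x)^c}$,
\[
|\langle v_x(s)\,O\rangle_s-\langle v_x(s)\rangle_s\langle O\rangle_s|\le\kappa(r)\,\|O\| .
\]
\end{quote}

Only the states on the path appear, and only through their correlations with the operators $v_x$. Other observables may have long-range order. At high temperature \DC\ holds with exponential $\kappa$ by \cite{KGKRE}. Section \ref{sec:tc} gives an example at low temperature.

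\begin{lemma}\label{lem:resp}
Under \DC$(\kappa)$, one has $\|\tr_{B_m(x)}\delta_{x,s}\|_1\le\kappa(m/2)+C\e^{-cm}$ for $m\ge1$.
\end{lemma}

\begin{proof}
Let $O\in\cA_{B_m(x)^c}$ be a self-adjoint contraction. Since $f$ is even and $\rho_s$ is stationary,
\[
\tr(\delta_{x,s}O)=-\operatorname{Re}\langle K_{x,s}O\rangle_s=-\operatorname{Re}\big\langle(v_x-\langle v_x\rangle_s)\,\Theta_s(O)\big\rangle_s .
\]
By Proposition \ref{prop:theta}(ii), $\Theta_s(O)$ is within $C\e^{-cm}$ of a contraction supported outside $B_{m/2}(x)$. Apply \DC\ to that contraction and take the supremum over $O$.
\end{proof}

\subsection{The generator}

Fix $r\ge4$, $x$ and $s$, and let $A=B_{r/2}(x)$. Put
\[
K^\circ=\EE_{A^c}K_{x,s},\qquad G=(2J+K^\circ)^{1/2}\in\cA_A,\qquad\mathcal E=\cR_{x,s}\circ\tr_A,
\]
and define
\begin{equation}\label{eq:gen}
\cL_{x,s}(\sigma)=\mathcal E(G\sigma G)-\tfrac12\{G^2,\sigma\}.
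\end{equation}
If $M_k$ are Kraus operators of $\mathcal E$, this is the Lindbladian with jump operators $M_kG$. It acts on $B_r(x)$, it is continuous in $s$, and $\|\cL_{x,s}^*\|\le2\|G\|^2\le8J$.

\begin{proposition}\label{prop:gen}
Under \DC$(\kappa)$,
\[
\|\cL_{x,s}(\rho_s)-\delta_{x,s}\|_1\le\eta(r):=\kappa(r/4)+C\e^{-cr}.
\]
\end{proposition}

\begin{proof}
We drop the indices. The partial trace over $A$ is cyclic for operators in $\cA_A$. Hence $\tr_A(G\rho G)=\tr_A\frac12\{G^2,\rho\}$, and
\[
\cL(\rho)=(\mathcal E-\mathrm{id})\big(\tfrac12\{G^2,\rho\}\big),\qquad\tfrac12\{G^2,\rho\}=2J\rho-\delta+\tfrac12\{K^\circ-K,\rho\}.
\]
Therefore
\[
\cL(\rho)-\delta=2J\big(\mathcal E(\rho)-\rho\big)-\cR(\tr_A\delta)+(\mathcal E-\mathrm{id})\big(\tfrac12\{K^\circ-K,\rho\}\big).
\]
The three terms are bounded by Proposition \ref{prop:rec}, Lemma \ref{lem:resp} and Proposition \ref{prop:theta}(i), in this order.
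\end{proof}

\begin{remark}
If $\cL$ is any Lindbladian on $B_r(x)$, then $\tr_{B_r(x)}\cL(\rho_s)=0$. So $\|\cL(\rho_s)-\delta_{x,s}\|_1\ge\|\tr_{B_r(x)}\delta_{x,s}\|_1$. The conclusion of Lemma \ref{lem:resp} is the only consequence of \DC\ that we use, and decay of this quantity is thus also necessary for a site-by-site construction.
\end{remark}

\subsection{Global and local accuracy}

\begin{theorem}\label{thm:cont}
Consider a path satisfying \DC$(\kappa)$. Let $r\ge4$, and let $\Phi$ be the channel generated by $\sum_x\cL_{x,s}$ for $s\in[0,1]$.
\begin{enumerate}
\item[(i)] $\Phi$ has range at most $Cr^{2D+1}$, and
\[
\|\Phi(\rho_0)-\rho_1\|_1\le|\Lambda|\,\big(\kappa(r/4)+C\e^{-cr}\big).
\]
\item[(ii)] If $\kappa(r)\le K\e^{-r/\xi}$, there are $C',c'>0$, depending only on $D,q,J,K,\xi$, such that for every $X\subset\Lambda$,
\[
\big\|\tr_{X^c}\big(\Phi(\rho_0)-\rho_1\big)\big\|_1\le C'\,|X|\,\e^{-c'r}.
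\]
\end{enumerate}
The reversed path gives a channel with the same properties from $\rho_1$ to $\rho_0$.
\end{theorem}

\begin{proof}
Let $\Phi_s$ be the propagator from time $s$ to time $1$, and put $e_{x,s}=\cL_{x,s}(\rho_s)-\delta_{x,s}$. Differentiating $\Phi_s(\rho_s)$ and using \eqref{eq:qbp} gives
\begin{equation}\label{eq:duh}
\Phi(\rho_0)-\rho_1=\sum_x\int_0^1\Phi_s(e_{x,s})\,ds .
\end{equation}
Channels contract the trace norm, so the bound in (i) follows from Proposition \ref{prop:gen}. Each $\Phi_s$ is an evolution with profile $F_r$, strength at most $Cr^D$ and duration at most $1$. The range follows from Proposition \ref{prop:LR}.

For (ii), let $O\in\cA_X$ be a contraction and $O_s=\Phi_s^*(O)$. By \eqref{eq:duh}, it suffices to bound $\sum_x|\tr(e_{x,s}O_s)|$. Put $m_x=d(x,X)$ and $M=C_1r^{2D+1}$, with $C_1\ge2$ a large constant. The sites with $m_x\le M$ contribute at most $C|X|M^D\eta(r)$.

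If $m_x>M$, let $Y=B_{m_x/2}(x)$. This ball contains $B_r(x)$, so $\tr_Ye_{x,s}=-\tr_Y\delta_{x,s}$. Replacing $O_s$ by $\EE_YO_s$, we get
\[
|\tr(e_{x,s}O_s)|\le\|\tr_Y\delta_{x,s}\|_1+2\eta(r)\,\partial_Y(O_s).
\]
By Lemma \ref{lem:resp}, the first term decays exponentially in $m_x$. Its sum over $m_x>M$ is at most $C'|X|\e^{-c'r}$. For $x'\in X$ and $y\in Y$ we have $d(x',y)\ge d(x',x)/2$. Proposition \ref{prop:LR} therefore gives
\[
\partial_Y(O_s)\le C\e^{Cr^{2D}}\sum_{x'\in X}d(x,x')^D\,\e^{-d(x,x')/(2r)} .
\]
For $C_1$ large, the sum of the right-hand side over $m_x>M$ is at most $C|X|$. Since $\eta(r)$ decays exponentially and $M$ is a power of $r$, this proves (ii).
\end{proof}

\begin{remark}
For exponential $\kappa$, the choice $r=O(\log(|\Lambda|/\epsilon))$ gives total error $\epsilon$. This remains true if $\kappa$ has a prefactor polynomial in $|\Lambda|$. By (ii), a fixed accuracy on local observables needs only a radius independent of $\Lambda$. For $H_s=s\beta H$, the theorem prepares the Gibbs state from the maximally mixed state, provided that correlations with the energy density decay uniformly at all inverse temperatures up to $\beta$.
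\end{remark}

\section{Example: the four-dimensional toric code}\label{sec:tc}

\subsection{Setup: syndromes and logical operators}

We recall the model \cite{DKLP,AHHH}. Let $\Lambda=(\mathbb Z/L\mathbb Z)^4$, with one qubit on each plaquette. The six plaquettes based at $x$ form the site $x$. For a set $S$ of plaquettes, $\mathsf X(S)$ and $\mathsf Z(S)$ denote the products of the corresponding Pauli matrices. There is a check $\mathsf X(S)$ for each edge, with $S$ the plaquettes containing it. There is a check $\mathsf Z(S)$ for each cube, with $S$ its faces. The Hamiltonian $H^{\rm tc}$ counts the checks equal to $-1$. In this section we write
\[
\rho_\beta=\e^{-\beta H^{\rm tc}}/\tr\e^{-\beta H^{\rm tc}} .
\]

The \emph{syndrome} has two parts: the set of violated edges, and the set of violated cubes, viewed as edges of the dual lattice. Each part ranges over the mod $2$ boundaries of its lattice. The operator $\mathsf Z(S)$ adds $\partial S$ to the first part, and $\mathsf X(S)$ adds the boundary of the dual surface to the second. All joint eigenspaces of the checks have dimension $2^6$. Under $\rho_\beta$ the two parts are independent, each with law
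\[
\mu_\beta(\sigma)\propto\e^{-\beta|\sigma|}.
\]

A \emph{plane} is an operator $\mathsf Z(S)$ with $S$ a coordinate $2$-torus, or $\mathsf X(S)$ with $S$ dual to such a torus. Its \emph{direction} is the pair of coordinates along which it extends. The other two coordinates are constant on its support. There are twelve kinds of planes, given by two types and six directions. Planes commute with all checks, and two planes of the same kind differ by a product of checks. A $\mathsf Z$-plane of direction $\{1,2\}$ anticommutes with an $\mathsf X$-plane of direction $\{3,4\}$.

The checks, together with one plane of each kind, generate a group $\cG$ which acts irreducibly on each syndrome space. Let $\TT(O)$ be the average of $gOg^*$ over $g\in\cG$. By Schur's lemma, $\TT(O)$ is a function of the syndrome.

A connected component of a boundary $\sigma$ is called a \emph{loop}. Its vertices have even degree, so it has an Euler circuit. A loop $\omega$ with $n<L$ edges therefore lies in a box of side at most $n/2$. It is the boundary of a surface $S_\omega$ inside its bounding box, and we fix one such surface for each $\omega$. The next two statements are proved in Appendix \ref{app}.

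\begin{lemma}\label{lem:peierls}
For $\beta\ge6$ and $w\le L$, the $\mu_\beta$-probability that some loop has at least $w$ edges is at most $4L^4(8\e^{-\beta})^w$.
\end{lemma}

\begin{proposition}\label{prop:tc}
Let $\beta,\beta'\ge6$.
\begin{enumerate}
\item[(i)] The path $H_s=((1-s)\beta+s\beta')H^{\rm tc}$ satisfies \DC\ with $\kappa(r)=K2^{-r/2}$, where $K$ does not depend on $L$.
\item[(ii)] There is a channel $\Phi$ of range $O(\log L)$ with $\|\Phi(\rho_\beta)-\rho_{\beta'}\|_1=O(1/L)$.
\end{enumerate}
\end{proposition}

\subsection{The obstruction to cooling}

\begin{theorem}\label{thm:nogo}
For every $\beta\ge1$ there is $L_0$ such that the following holds. If $L\ge L_0$, $\beta'\ge50\beta$, and $\Phi$ is a channel of range at most $(\log L)/(10\beta)$, then
\[
\|\Phi(\rho_\beta)-\rho_{\beta'}\|_1>1/64 .
\]
\end{theorem}

For $\beta\ge6$, Proposition \ref{prop:tc}(ii) shows that the order $\log L$ is sharp. We have not optimized the constants.

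The proof uses dressed logical operators \cite{DKLP,AHHH}. As in the circuit lower bound of \cite{Ha2}, it ends with a contradiction between commutation relations. The additional difficulty is that the input is itself topologically ordered. We show that its thermal loops hide this order from slabs which are thick enough to detect it in the output.

Let $u=\lfloor(\log L)/(10\beta)\rfloor$, $\rho=\rho_\beta$ and $\|O\|_\rho=\|O\rho^{1/2}\|_2$. Below, $o(1)$ tends to zero as $L\to\infty$ at fixed $\beta$, uniformly in $\beta'$ and $\Phi$. Let $A$ be the slab $|x_3|,|x_4|\le u$. Let $A'$ be its translate by $\lfloor L/2\rfloor$ in both of these coordinates. Let $P,P'$ be the $\mathsf Z$-planes of direction $\{1,2\}$ through the centres of $A,A'$.

\begin{lemma}[Cold state]\label{lem:cold}
For large $L$ there are self-adjoint unitaries $\tilde P\in\cA_A$ and $\tilde P'\in\cA_{A'}$, equal to $P$ and $P'$ times functions of the syndrome, such that $\tr(\rho_{\beta'}\tilde P\tilde P')=1-o(1)$.
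\end{lemma}

\begin{proof}
Call a loop of the cube syndrome short if it has fewer than $u$ edges. To define $\tilde P$, multiply $P$ by $-1$ for each short loop $\omega$ such that $\mathsf X(S_\omega)$ anticommutes with $P$. Define $\tilde P'$ likewise. The loops that matter for $P$ lie within distance $u/2+O(1)$ of $P$. Whether a given $\omega$ is a loop of the syndrome is decided by the checks that touch it. Hence $\tilde P\in\cA_A$ for large $L$, and similarly $\tilde P'\in\cA_{A'}$.

Suppose that all loops are short. The cube syndrome is then the one created by $\prod_\omega\mathsf X(S_\omega)$. Since $PP'$ is a product of cube checks, it equals $-1$ exactly when it anticommutes with this operator. Thus $\tilde P\tilde P'=1$. By Lemma \ref{lem:peierls}, the remaining syndromes have probability at most $4L^4(8\e^{-50\beta})^u$. This is $o(1)$ because $(50\beta-\log8)/(10\beta)>4$.
\end{proof}

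\begin{lemma}[Warm state]\label{lem:warm}
Let $\Phi$ have range at most $(\log L)/(10\beta)$. Let $a=\Phi^*(O)$ and $a'=\Phi^*(O')$, where $O\in\cA_A$ and $O'\in\cA_{A'}$ are self-adjoint contractions. Then
\[
\|a-\TT(a)\|_\rho\le\sqrt3\,\|a-a'\|_\rho+o(1).
\]
\end{lemma}

\begin{proof}
Put $\delta=\|a-a'\|_\rho$. Elements of $\cG$ commute with $\rho$, and conjugations by Pauli operators commute with each other. Averages over subgroups of $\cG$ are therefore commuting orthogonal projections for $\|\cdot\|_\rho$. If four subgroups $\cG_0,\dots,\cG_3$ generate $\cG$ up to phases, and $\TT_i$ are their averages, then
\begin{equation}\label{eq:four}
\|a-\TT(a)\|_\rho^2\le\sum_{i=0}^3\|a-\TT_i(a)\|_\rho^2 .
\end{equation}

\emph{Step 1: operators that avoid one slab.} Let $Y$ be the set of sites at distance at least $L/10$ from $A$. Define $Y'$ in the same way from $A'$. Then
\begin{equation}\label{eq:far}
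\Sigma(A,Y),\ \Sigma(A',Y')\le Cu^2L^2\cdot L^{-3}=o(1).
\end{equation}
Every check is supported in $Y$ or in $Y'$. A plane whose direction is not $\{3,4\}$ has one of the coordinates $x_3,x_4$ constant. Choosing that constant to be $\lfloor L/4\rfloor$ places the plane in $Y$.

Let $\cG_0$ be generated by ten such planes, one of each kind, and by the checks in $Y$. Let $\cG_1$ be generated by the checks in $Y'$. By \eqref{eq:L1} and \eqref{eq:far}, $\|a-\TT_0(a)\|=o(1)$ and $\|a'-\TT_1(a')\|=o(1)$. The second bound gives $\|a-\TT_1(a)\|_\rho\le\delta+o(1)$.

\emph{Step 2: planes that cross both slabs.} It remains to treat the two kinds of planes of direction $\{3,4\}$. Fix one of them. For $z\in(\mathbb Z/L\mathbb Z)^2$, let $U_z$ be the plane of this kind with $(x_1,x_2)=z$. Let $E_z$ be its restriction to the square $|x_3|,|x_4|\le2u$.

The operator $U_zE_z$ is supported in a set $Y_z$ at distance more than $u$ from $A$. In $\Sigma(A,Y_z)$, fix the last two coordinates of the point of $A$. The remaining variables then determine distinct four-dimensional displacements, of length more than $u$. Thus
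\[
\Sigma(A,Y_z)\le Cu^2\sum_{k>u}k^3\,k^{-7}\le C/u=o(1).
\]
Moreover, $E_z$ is supported in $Y'$. By \eqref{eq:L1} we obtain, uniformly in $z$,
\begin{equation}\label{eq:disc}
\|E_zaE_z-U_zaU_z\|=o(1),\qquad\|E_za'E_z-a'\|=o(1).
\end{equation}

\emph{Step 3: a randomly placed loop is invisible.} The operator $E_z$ adds to one part $\sigma$ of the syndrome the boundary $\Gamma_z$ of a square, with $n=4(4u+1)$ edges. Hence
\[
E_z\rho E_z=f_z\rho,\qquad f_z(\sigma)=\frac{\mu_\beta(\sigma+\Gamma_z)}{\mu_\beta(\sigma)}\le\e^{\beta n},\qquad\mu_\beta(f_z)=1 .
\]
For $z\ne z'$, the sets $\Gamma_z$ and $\Gamma_{z'}$ are disjoint. So $f_zf_{z'}=\mu_\beta(\sigma+\Gamma_z+\Gamma_{z'})/\mu_\beta(\sigma)$, which also has mean $1$. The $L^2$ variables $f_z$ are therefore uncorrelated, and each has variance at most $\e^{\beta n}$. Since $\beta n\le\frac85\log L+4\beta$,
\[
\Big\|L^{-2}\sum_zE_z\rho E_z-\rho\Big\|_1\le\frac{\e^{\beta n/2}}L\le\e^{2\beta}L^{-1/5}=o(1).
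\]
Test this against $(a-a')^2$. It follows that $\|E_z(a-a')E_z\|_\rho\le\delta+o(1)$ for at least one $z$. For that $z$, \eqref{eq:disc} gives $\|U_zaU_z-a'\|_\rho\le\delta+o(1)$, and so
\[
\tfrac12\|a-U_zaU_z\|_\rho\le\delta+o(1).
\]
The left-hand side is $\|a-\TT_i(a)\|_\rho$ for the group $\cG_i=\{1,U_z\}$. Applying this to the two kinds gives $\cG_2$ and $\cG_3$, and \eqref{eq:four} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $\|\Phi(\rho)-\rho_{\beta'}\|_1\le\epsilon:=1/64$. Put $a=\Phi^*(\tilde P)$ and $a'=\Phi^*(\tilde P')$. Since $A'\subset Y$, Lemma \ref{lem:cold}, \eqref{eq:L2} and \eqref{eq:far} give
\[
\operatorname{Re}\tr(\rho\,aa')\ge1-\epsilon-o(1).
\]
Both $a$ and $a'$ are self-adjoint contractions. Hence
\[
\|a-a'\|_\rho^2\le2\epsilon+o(1),\qquad1-\|a\|_\rho^2\le2\epsilon+o(1),
\]
where the second bound uses the Cauchy--Schwarz inequality.

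Let $V$ be a Stinespring isometry of $\Phi$, and set $\Psi=V\rho^{1/2}$, so that $\|\Psi\|_2=1$. Since $V^*\tilde PV=a$,
\[
\|\tilde P\Psi-Va\rho^{1/2}\|_2^2=1-\|a\|_\rho^2 .
\]
The contraction $\bar a=\TT(a)$ is a function of the syndrome, so $V\bar a\rho^{1/2}=\Psi\bar a$. Lemma \ref{lem:warm} now gives
\[
\|\tilde P\Psi-\Psi\bar a\|_2\le\theta+o(1),\qquad\theta=(1+\sqrt3)\sqrt{2\epsilon}<0.49 .
\]

Repeat the argument with the two Pauli types exchanged, and with the pairs $\{1,2\}$ and $\{3,4\}$ exchanged. We obtain a dressed $\mathsf X$-plane $\tilde Q$ of direction $\{3,4\}$, and a function of the syndrome $\bar b$ with $\|\bar b\|\le1$, such that $\|\tilde Q\Psi-\Psi\bar b\|_2\le\theta+o(1)$. Consequently
\[
\|\tilde P\tilde Q\Psi-\Psi\bar a\bar b\|_2\le2\theta+o(1),\qquad\|\tilde Q\tilde P\Psi-\Psi\bar b\bar a\|_2\le2\theta+o(1).
\]
The operators $\bar a$ and $\bar b$ commute. The unitaries $\tilde P$ and $\tilde Q$ anticommute, because the dressing factors commute with all planes and with each other. Subtracting gives $2\le4\theta+o(1)$, which is false for large $L$.
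\end{proof}

\subsection{Consequences for the classification of phases}

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item[(i)] If $\beta\ge1$ and $\beta'\ge50\beta$, then $\rho_\beta\not\to\rho_{\beta'}$. In particular, no two of the states $\rho_{6\cdot50^k}$, $k\ge0$, are connected by $\to$ in both directions. Yet any two of them are joined by a path with exponentially decaying $\kappa$.
\item[(ii)] For all $\epsilon>0$ and $\beta_0\ge1$ there is $\beta\in[\beta_0,50\beta_0]$ with the following property. At inverse temperature $\beta$, the Gibbs state of $H^{\rm tc}$ cannot be converted, in the sense of $\to$, into that of $H^{\rm tc}+\epsilon H^{\rm tc}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:LR}, the evolutions allowed in $\to$ have range bounded in $L$. So (i) follows from Theorem \ref{thm:nogo} and Proposition \ref{prop:tc}(i).

For (ii), put $\beta_k=(1+\epsilon)^k\beta_0$, and let $n$ be the first index with $\beta_n\ge50\beta_0$. If $\rho_{\beta_k}\to\rho_{\beta_{k+1}}$ held for all $k<n$, transitivity would contradict (i).
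\end{proof}

\begin{remark}
The same proof applies if $\to$ is defined with the profile $F_1$, bounded strength, and duration $o(\log L)$. Thus the hypothesis of Theorem \ref{thm:cont} does not imply the existence of a generator with size-independent tails. This holds even if an error tending to zero is allowed, and even for commuting Hamiltonians.
\end{remark}

\section{Proofs of the bounds for finite systems}\label{sec:proofs}

\subsection{Propagation estimates}

\begin{proof}[Proof of Proposition \ref{prop:LR}]
We first regard the ancillas as part of the sites. Reverse the time parameter, so that the Heisenberg evolution solves $\dot O(t)=\sum_Z\cL_Z(t)^*O(t)$. Put $\gamma_Z(t)=\|\cL_Z(t)^*\|$.

The terms that do not meet $Y$ generate contractions which preserve $\cA_{Y^c}$. Also, $\cL_Z^*$ annihilates $\cA_{Z^c}$. Duhamel's formula therefore gives
\[
\partial_Y(O(t))\le\partial_Y(O)+\int_0^t\sum_{Z\cap Y\ne\emptyset}\gamma_Z(t')\,\partial_Z(O(t'))\,dt'.
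\]
We have $\partial_Y(O)\le F(X,Y)$ and $\sum_{Z\cap Y\ne\emptyset}\gamma_ZF(X,Z)\le\gamma C_FF(X,Y)$. Gronwall's lemma, applied to $\max_{Y\neq\emptyset}\partial_Y(O(t))/F(X,Y)$, yields
\[
\partial_Y(O(t))\le\e^{\gamma C_Ft}F(X,Y).
\]

For the second bound, let
\[
\Gamma_Z(a,b)=\cL_Z^*(ab)-\cL_Z^*(a)\,b-a\,\cL_Z^*(b).
\]
This bilinear map vanishes if either argument is in $\cA_{Z^c}$. Hence $\|\Gamma_Z(a,b)\|\le3\gamma_Z\,\partial_Z(a)\,\partial_Z(b)$. Applying Duhamel's formula to $O(t)O'(t)$, we get
\begin{align*}
\|(OO')(T)-O(T)O'(T)\|&\le3\int_0^T\e^{2\gamma C_Ft}\sum_Z\gamma_Z(t)F(X,Z)F(Z,Y)\,dt\\
&\le\tfrac32C_F\,\e^{2\gamma C_FT}F(X,Y).
\end{align*}

Finally, take the expectation in the ancillas, one site at a time. These maps do not increase any $\partial_Y$. At site $z$, the defect of multiplicativity is a bilinear map of norm at most $2$, which vanishes if either argument is trivial at $z$. The total additional defect is at most
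\[
2\sum_z\partial_{\{z\}}(O(T))\,\partial_{\{z\}}(O'(T))\le2C_F\,\e^{2\gamma C_FT}F(X,Y).
\]
This proves both bounds. Since $\|[\Phi^*O,O']\|\le2\partial_Y(\Phi^*O)$, the range is at most $\ell$ as soon as
\[
4C_F\,\e^{2\gamma C_FT}F(k)\le k^{-D-3}\qquad\text{for all }k\ge\ell .
\]
This gives the two stated values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
The dynamics of $\pm H_s$ is an evolution with profile $F_1$ and strength $C$. In each of the two cases, let $X$ be the stated support of $O$ and $Y$ the region traced out. Then $F_1(X,Y)\le C\e^{-m/4}$. By Proposition \ref{prop:LR},
\[
\partial_Y(\e^{\i tH_s}O\e^{-\i tH_s})\le\min\{1,\ C\e^{C_1|t|-m/4}\}
\]
for a constant $C_1$. Integrate against $f$, splitting the integral at $|t|=m/(8C_1)$.
\end{proof}

\subsection{Recovery of an erased ball}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
We combine two known results. Both concern a partition $\Lambda=A\sqcup B\sqcup E$.

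The first is \cite[Theorem 1]{NK}. Let $H=\sum_Zh_Z$ with $|Z|\le k$ and $\sum_{Z\ni x}\|h_Z\|\le g$ for all $x$. Let $R$ be the distance from $A$ to $E$ in the interaction graph. Then the state $\e^{-H}/\tr\e^{-H}$ satisfies
\[
I(A:E|B)\le2K_0\,g\,|A|\,\e^{-R/\xi_0},\qquad K_0=2kq^k,\qquad\xi_0=12K_0(1+g)/\pi .
\]
(The statement in \cite{NK} has the size of the inner boundary of $A$ in place of $|A|$.)

The second is from \cite{JRSWW}. For a faithful state $\rho$, there is a channel $\cR$ from $B$ to $AB$, an average of rotated Petz maps, such that
\[
I(A:E|B)\ge-2\log\big\|\rho^{1/2}\,\cR(\rho_{BE})^{1/2}\big\|_1 .
\]
It depends continuously on $\rho_{AB}$. The Fuchs--van de Graaf inequality then gives $\|\cR(\rho_{BE})-\rho\|_1\le2\,I(A:E|B)^{1/2}$.

Take $E=B_r(x)^c$, $k=3^D$ and $g=3^DJ$. Then $R\ge r/4$ and $|A|\le(r+1)^D$, which proves the claim.
\end{proof}

\appendix

\section{Proofs for Section \ref{sec:tc}}\label{app}

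We use repeatedly that at most $8^n$ loops with $n$ edges pass through a given vertex. This follows by counting Euler circuits.

\begin{proof}[Proof of Lemma \ref{lem:peierls}]
Let $\Gamma$ be the union of the loops of $\sigma$ with at least $w$ edges. The other loops are boundaries, so $\sigma\setminus\Gamma$ is an allowed syndrome. Hence a given value of $\Gamma$ has probability at most $\e^{-\beta|\Gamma|}$. Summing over nonempty families of loops bounds the required probability by $\e^y-1$, where
\[
y=L^4\sum_{n\ge w}(8\e^{-\beta})^n\le2L^4(8\e^{-\beta})^w .
\]
If $y\le1$, then $\e^y-1\le2y$. Otherwise the stated bound is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tc}(i)]
We use a two-copy exchange argument, in the spirit of \cite{vdB} and \cite[Section 9]{Stable}. Up to a constant, $v_x$ is a linear combination of eight checks. It suffices to treat one of them at an inverse temperature $b\ge6$. Say it is the check $\mathsf C$ of the edge $e$; cubes are treated in the dual lattice. We may assume $8\le r<L/2$.

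Let $O\in\cA_{B_r(x)^c}$ be a contraction. Replacing $O$ by $\TT(O)$ does not change its covariance with $\mathsf C$. Average $\TT(O)$ over the cube syndrome. This gives a function $\phi(\sigma)$ of the edge syndrome, with $|\phi|\le1$. If $S$ lies in $B_r(x)$, then $O$ commutes with $\mathsf Z(S)$, and so $\phi(\sigma+\partial S)=\phi(\sigma)$.

For independent $\sigma,\sigma'$ of law $\mu_b$, the covariance is half the mean of
\[
(\mathsf C(\sigma)-\mathsf C(\sigma'))\,(\phi(\sigma)-\phi(\sigma')).
\]
This product vanishes unless $e\in\sigma\cup\sigma'$. In that case, let $W$ be the component of $\sigma\cup\sigma'$ containing $e$. If $|W|<r/2$, then $\sigma\cap W$ and $\sigma'\cap W$ bound surfaces in $B_r(x)$. Exchanging them is a measure-preserving involution which fixes $W$, $\phi(\sigma)$ and $\phi(\sigma')$, and reverses the sign of the product. The covariance is therefore at most twice the probability that $|W|\ge r/2$.

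By Lemma \ref{lem:peierls}, with probability at least $1-8L^4(8\e^{-b})^L$ all loops of $\sigma$ and $\sigma'$ have fewer than $L$ edges. On this event $\sigma\cap W$ and $\sigma'\cap W$ are boundaries and can be removed. So given values of these two sets have probability at most $\e^{-b|W|}$. There are at most $64^k$ connected sets $W\ni e$ with $k$ edges, and each is a union of two subsets in $3^k$ ways. Since $192\,\e^{-6}<1/2$, the probability that $|W|\ge r/2$ is at most
\[
\sum_{k\ge r/2}2^{-k}+8L^4(8\e^{-6})^L\le C\,2^{-r/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tc}(ii)]
Call a loop short if it has fewer than $\lceil2\log L\rceil$ edges. By Lemma \ref{lem:peierls}, all loops are short with probability $1-O(1/L)$, under both $\mu_\beta$ and $\mu_{\beta'}$.

First measure the checks, and remove each short loop $\omega$ by applying the Pauli operator on $S_\omega$. Up to an error $O(1/L)$, this produces the normalized projector on the zero syndrome. It remains to create loops with law close to $\mu_{\beta'}$ from local randomness. We do so for each of the two lattices, using the loss network of \cite{FFG}.

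Copies of each short loop $\omega$ are born independently on $(-\infty,0]$ at rate $\e^{-\beta'|\omega|}$, and have exponential lifetimes of mean one. A copy is accepted unless, at its birth, it shares a vertex with an accepted living copy. The accepted living loops form a finite Markov chain. It is reversible for $\mu_{\beta'}$ conditioned on all loops being short, so this is their law at time $0$.

The acceptance of a copy $\omega_0$ alive at time $0$ depends only on chains $\omega_0,\omega_1,\dots$ in which each copy touches the preceding one and is alive at its birth. The expected number of chains with prescribed shapes is $\prod_i\e^{-\beta'|\omega_i|}$. Moreover,
\[
\sum_{n\ge4}n\,(8\e^{1-\beta'})^n<\tfrac12 .
\]
So the expected sum of $\exp\sum_i|\omega_i|$ over all chains is at most $L^4$. With probability at least $1-1/L$, no chain has total length above $5\log L$.

We may therefore decide on each $\omega_0$ by running the network only on the loops contained in its $5\log L$-neighbourhood. Then apply the Pauli operators on $S_\omega$ for the loops selected. The output is within $O(1/L)$ of $\rho_{\beta'}$. The Pauli operator applied at a site depends only on check outcomes and independent random variables within distance $O(\log L)$. Hence the left-hand sides of \eqref{eq:L1} and \eqref{eq:L2} vanish beyond a distance of this order.
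\end{proof}

\end{document}
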